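\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$J$-equations and dHYM equations on singular fibrations]{$J$-equations and deformed Hermitian-Yang-Mills equations on fibrations with singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $J$-equation is solvable in the adiabatic classes of a fibration if all fibers are $J$-stable and the $J$-equation is solvable on the base. The fibers may have arbitrary singularities and multiplicities, and the base may have any dimension. For projective total spaces we obtain a necessary and sufficient condition, which involves only preimages of subvarieties of the base and also decides the case of a semistable base. The same results hold for the supercritical deformed Hermitian-Yang-Mills equation. The method is to take a rescaled limit of destabilizing subvarieties and to control it by holomorphic one-forms on the fibers.
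\end{abstract}

\maketitle

\section{Introduction}

When does the total space of a fibration inherit a canonical metric from its fibers and its base? The question is usually asked in adiabatic classes, in which the base is very large. Fine \cite{Fine} and Dervan-Sektnan \cite{DS} studied it for constant scalar curvature K\"ahler (cscK) metrics. Murakami \cite{Mur} studied it for the $J$-equation and the deformed Hermitian-Yang-Mills (dHYM) equation. These works treat submersions, whereas most fibrations in complex geometry have singular fibers. In this paper we allow singular fibers for the latter two equations, and we close the gap between Murakami's sufficient and necessary conditions.

Let $(X,\chi)$ be a compact K\"ahler manifold with a K\"ahler class $\alpha$. Subvarieties are always irreducible. The \emph{slope} of a subvariety $V$ of dimension $p>0$ is
\[
\mu(V;\alpha,\chi)=p\,\frac{\chi\alpha^{p-1}\cdot V}{\alpha^p\cdot V}.
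\]
The $J_\chi$-equation asks for a K\"ahler form $\omega\in\alpha$ with $\Lambda_\omega\chi=\mu(X;\alpha,\chi)$. It is solvable if and only if every proper subvariety has smaller slope than $X$. This was conjectured in \cite{LS} and proved in \cite{Chen,DaP,Song}. The pair $(\alpha,\chi)$ is \emph{$J$-nef} if no subvariety has larger slope than $X$.

\begin{setup}\label{setup}
Let $(X,\chi)$ and $B$ be compact connected K\"ahler manifolds of dimensions $m+n$ and $n$, with $m,n\ge1$, and let $\pi:X\to B$ be a surjective holomorphic map. Let $\alpha\in H^{1,1}(X,\mathbb R)$, let $\beta$ be a K\"ahler class on $B$, and put $\alpha_k=\alpha+k\pi^*\beta$.
\end{setup}

For the $J$-equation we assume that $\alpha$ is K\"ahler, and we write $c_0$ for the slope of a general fiber.

\begin{definition}
A fiber $\pi^{-1}(b)$ is \emph{$J$-stable} if $\mu(V;\alpha,\chi)<c_0$ for every positive-dimensional subvariety $V\subsetneq\pi^{-1}(b)$.
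\end{definition}

Every fiber contains a limit of general fibers, and some component of this $m$-cycle has slope at least $c_0$. A $J$-stable fiber is therefore irreducible of dimension $m$, but it may be singular, non-normal or multiple. For a smooth fiber, $J$-stability means that the $J$-equation is solvable. Since $\mu(X;\alpha_k,\chi)\to c_0$, a subvariety of a fiber with slope greater than $c_0$ rules out solutions for $k\gg0$. So assuming that all fibers are $J$-stable excludes only the borderline case of a strictly semistable fiber, which we do not treat.

Write $X_b$ for the fiber as a cycle, and set
\[
v=\alpha^m\cdot X_b,\qquad
\chi_B=\frac1v\,\pi_*\Bigl(\chi\alpha^m-\frac{c_0}{m+1}\alpha^{m+1}\Bigr)\in H^{1,1}(B,\mathbb R).
\]
For a submersion, this is the class of the form $\pi_B(\chi_{\mathcal H})$ of \cite{Mur}. For polarized families it is, up to a factor, the $J$-line bundle whose positivity was studied by Hattori \cite{Hat}.

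\begin{theorem}\label{thm:main}
In Setup \ref{setup}, assume that every fiber is $J$-stable. Then $\chi_B$ is a K\"ahler class. If the $J_{\chi_B}$-equation is solvable in $\beta$, then the $J_\chi$-equation is solvable in $\alpha_k$ for all $k\gg0$.
\end{theorem}

For submersions this is \cite[Theorem 1.4]{Mur}. In the opposite direction, \cite[Theorem 1.5]{Mur} shows that the base of such a submersion must be $J$-nef. In general neither condition on the base is both necessary and sufficient (Remark \ref{rem:wall}). The exact condition is the following.

\begin{theorem}\label{thm:converse}
In Setup \ref{setup}, assume that $X$ is projective and that every fiber is $J$-stable. The following are equivalent:
\begin{enumerate}
\item The $J_\chi$-equation is solvable in $\alpha_k$ for all $k\gg0$.
\item It is solvable in $\alpha_k$ for some sequence $k\to\infty$.
\item For each subvariety $W\subset B$ with $0<\dim W<n$ there is $k_W$ such that $\mu(\pi^{-1}W;\alpha_k,\chi)<\mu(X;\alpha_k,\chi)$ for $k\ge k_W$.
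\item The pair $(\beta,\chi_B)$ is $J$-nef, and \textup{(3)} holds for the finitely many $W$ with $\mu(W;\beta,\chi_B)=\mu(B;\beta,\chi_B)$.
\end{enumerate}
\end{theorem}

The finiteness in (4) concerns a fixed pair of classes. It is due to Liu \cite{Liu}, following Sivaram-Sj\"ostr\"om Dyrefelt \cite{SSD}. Our problem is to obtain a bound on $k$ that works for all subvarieties of $X$ at once while the class degenerates. This is not formal. For fibered surfaces it already implies an inequality of Vojta type, and with it the bound on heights in the Mordell conjecture over function fields (Remark \ref{rem:vojta}).

We turn to the dHYM equation, for which $\alpha$ need not be K\"ahler. For a real $(1,1)$-form $\omega$ and a complex subspace $S$ of a tangent space, let $\Theta(\omega|_S)=\sum\operatorname{arccot}\lambda_j$, where the $\lambda_j$ are the eigenvalues of $\omega|_S$ relative to $\chi|_S$. The \emph{supercritical} dHYM equation asks that $\Theta(\omega)$ be a constant in $(0,\pi)$. Fix $\theta\in(0,\pi)$, write $i=\sqrt{-1}$ and $dd^c=i\partial\bar\partial$, and put
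\begin{equation}\label{eq:dhym}
I_q=\Ima(\alpha+i\chi)^q,\qquad \Gamma_q=\Rea(\alpha+i\chi)^q-\cot\theta\;I_q .
\end{equation}
We say that a fiber \emph{admits a subsolution of phase $\theta$} if it is irreducible of dimension $m$, if $\Gamma_m\cdot X_b=0$, and if near the fiber there is a form $\omega=\omega_0+dd^c\varphi$, with $\omega_0\in\alpha$ a fixed form on $X$, such that $\Theta(\omega|_S)<\theta$ for all $(m-1)$-planes $S\subset\ker d\pi$ and $\Theta(\omega|_S)<\pi$ for all $m$-planes $S\subset\ker d\pi$. For a smooth fiber this is equivalent to solvability with phase $\theta$ \cite{CJY}.

\begin{theorem}\label{thm:dhym}
In Setup \ref{setup}, assume that every fiber admits a subsolution of phase $\theta$. Put $v=I_m\cdot X_b$ and $\chi_B=-\pi_*\Gamma_{m+1}/((m+1)v)$. Then $\chi_B$ is a K\"ahler class. If the $J_{\chi_B}$-equation is solvable in $\beta$, then the supercritical dHYM equation is solvable in $\alpha_k$ for all $k\gg0$.

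If $X$ is projective, the equivalences of Theorem \ref{thm:converse} hold for the supercritical dHYM equation. The inequality in \textup{(3)} becomes $D_k(\pi^{-1}W)>0$, where for $V$ of dimension $p$
\[
D_k(V)=\bigl(\Rea(\alpha_k+i\chi)^p-\cot\theta_k\,\Ima(\alpha_k+i\chi)^p\bigr)\cdot V
\]
and $\theta_k\in(0,\pi)$ is determined by $D_k(X)=0$.
\end{theorem}

Both proofs in \cite{Mur} start from a form that solves the equation on every fiber and is smooth on $X$. No such form is available across singular fibers, and we argue instead with the numerical criterion. A subvariety that destabilizes $\alpha_k$ must be tilted away from the fibers by an angle $O(k^{-1})$. After rescaling, the tilt converges to a holomorphic one-form on each fiber, including the singular ones. This one-form contributes a term of uncontrolled sign, of the same order as the contribution of the base. The main step, Proposition \ref{prop:key}, finds a smooth form in $\chi_B$ that absorbs this term over all of $B$. Its proof uses Griffiths' infinitesimal invariant of a normal function \cite{Gri} and adapts the induction over strata of P\u aun and Demailly-P\u aun \cite{Pau,DP}. The fiberwise computations in Lemma \ref{lem:smooth} refine those by which \cite{Mur} proves positivity on the base of a submersion.

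\subsection*{Outline}
Section \ref{sec:J} treats the $J$-equation. After preliminaries in Subsection \ref{sec:pre}, we study one-forms on singular fibers in Subsection \ref{sec:forms} and prove Proposition \ref{prop:key} in Subsection \ref{sec:key}. Theorems \ref{thm:main} and \ref{thm:converse} are proved in Subsections \ref{sec:main} and \ref{sec:converse}. Section \ref{sec:dhym} treats the dHYM equation, and Section \ref{sec:ex} gives examples.

\section{$J$-equation}\label{sec:J}

\subsection{Preliminaries}\label{sec:pre}
We omit pullbacks by $\pi$, and $\beta$ also denotes a fixed K\"ahler form in its class. For $\eta=i\sum\eta_{a\bar b}\,dz_a\wedge d\bar z_b$ and a $(1,0)$-vector $e$, we put $\eta(e)=\sum\eta_{a\bar b}e_a\bar e_b$. A \emph{$q$-current} is a current of bidimension $(q,q)$. It is \emph{positive} if it is nonnegative on $i^{q^2}\sigma\wedge\bar\sigma$ for all $(q,0)$-forms $\sigma$. We use the support theorems and the Skoda-El Mir theorem \cite[Chapter III]{Dem}, and the following three results.

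\begin{theorem}[{\cite[Theorem 1.1]{Song}, \cite{SW}}]\label{thm:song}
Let $F$ be a compact $m$-dimensional subvariety of a manifold with K\"ahler forms $\omega_0$ and $\chi$, and let $c$ be its slope. If all proper subvarieties of $F$ have slope less than $c$, then there is a K\"ahler form $\omega=\omega_0+dd^c\varphi$ near $F$ with $\Lambda_{\omega|_S}\chi|_S<c$ for all $(m-1)$-planes $S$. If $F$ is smooth, such a form on $F$ exists if and only if the $J_\chi$-equation on $F$ is solvable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{Liu}}]\label{thm:liu}
Let $(\beta,\chi_B)$ be a $J$-nef pair of K\"ahler classes on $B$, and let $c$ be the slope of $B$. Only finitely many proper subvarieties have slope $c$. There is $\delta>0$ such that every other proper subvariety $W$, of dimension $d>0$, satisfies $(c\beta^d-d\chi_B\beta^{d-1})\cdot W\ge\delta\beta^d\cdot W$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{Var}}]\label{thm:var}
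If $\kappa$ is a K\"ahler form, every compact $m$-dimensional analytic set has a neighborhood on which $\kappa^{m+1}=dd^c\Psi$ for a smooth real $(m,m)$-form $\Psi$.
\end{theorem}

Assume from now on that all fibers are $J$-stable. Then $\pi$ is flat, and the currents $[X_b]$ depend continuously on $b$. Let $F_b$ be the reduced fiber and $K_x=\ker d_x\pi$. Apply Theorem \ref{thm:song} near each fiber, and patch the potentials by a partition of unity on $B$. On $K_x$ this produces convex combinations of the local forms. Since the trace is convex, we obtain a form $\omega\in\alpha$ which is positive on each $K_x$ and satisfies $\Lambda_{\omega|_S}\chi|_S<c_0$ for all $S\subset K_x$ with $\dim S<m$. Set
\[
I_q=\omega^q,\qquad\Gamma_q=c_0\,\omega^q-q\,\chi\wedge\omega^{q-1},
\]
so that $\chi_B=-\pi_*\Gamma_{m+1}/((m+1)v)$. These forms have the following properties.
\begin{itemize}
\item[(P1)] $\Gamma_q$ and $I_q$ are homogeneous polynomials of degree $q$ in $\omega,\chi$, whose derivatives in $\omega$ are $q\Gamma_{q-1}$ and $qI_{q-1}$. Moreover $\Gamma_m\cdot X_b=0$ and $v=I_m\cdot X_b>0$.
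\item[(P2)] There is $\delta>0$ such that, for $0\le q<m$, the restriction of $\Gamma_q-2\delta\chi^q$ to each $K_x$ is a nonnegative combination of forms $i^{q^2}\sigma\wedge\bar\sigma$.
\end{itemize}
For (P2), diagonalize $\omega$ and $\chi$ on $K_x$ and use the compactness of the set of $q$-planes in $\ker d\pi$.

For a closed $p$-current $V$, define
\begin{equation}\label{eq:D}
D_k(V)=\bigl(\Gamma_p+\tau_kI_p\bigr)(\alpha_k)\cdot V
=\sum_{q=0}^p\binom pq k^{p-q}(\Gamma_q+\tau_kI_q)\beta^{p-q}\cdot V,
\end{equation}
where $\tau_k$ is determined by $D_k(X)=0$. Thus $c_0+\tau_k$ is the slope of $X$, and a subvariety $V$ has smaller slope exactly when $D_k(V)>0$. The projection formula gives $\tau_k=c_1/k+O(k^{-2})$ with $c_1=n\chi_B\beta^{n-1}/\beta^n$. For a $d$-dimensional subvariety $W\subset B$ it gives
\begin{equation}\label{eq:base}
D_k(\pi^*W)=\binom{m+d}{m}v\,k^{d-1}\,(c_1\beta^d-d\chi_B\beta^{d-1})\cdot W+O(k^{d-2}).
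\end{equation}
The cycle $\pi^*W$ is a positive multiple of the subvariety $\pi^{-1}W$.

Let $V$ be a positive $p$-current, $\xi$ a form of type $(r,s)$ on $B$, and $\Lambda$ a form on $X$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
|V(\xi\wedge\Lambda)|\le C_{\xi,\Lambda}\,V(\beta^r\wedge\chi^{p-r})^{1/2}\,V(\beta^s\wedge\chi^{p-s})^{1/2}.
\end{equation}
We also use disintegration of measures. Suppose that $T$ has order zero and that $(f\circ\pi)T$ is closed for every smooth $f$ on $B$. Then $T=\int_BT_b\,d\nu(b)$, where $T_b$ is closed and supported in $F_b$ for almost every $b$. To see that $T_b$ is closed, test against a countable dense set of forms.

\begin{lemma}\label{lem:vertical}
There is $C>0$ such that every closed positive $q$-current $T$ satisfies the following.
\begin{enumerate}
\item If $q<m$ and $T$ is supported in a fiber, then $\Gamma_q\cdot T\ge2\delta\chi^q\cdot T$.
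\item If $0<q<m$, then $\Gamma_q\cdot T\ge\delta\chi^q\cdot T-C\beta\chi^{q-1}\cdot T$.
\item If $q>m$, then $\chi^q\cdot T\le C\beta\chi^{q-1}\cdot T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), let $z_a$ be coordinates centered at the point of $B$. Then $z_aT=0$, so $dz_a\wedge T=0$. Thus $T$ is tangent to $\ker d\pi$, and (P2) applies.

Suppose that (2) or (3) fails for every $C$. A weak limit of counterexamples of mass one satisfies $T\wedge\beta=0$, and in case (2) also $\Gamma_q\cdot T\le\delta$. By \eqref{eq:CS}, $(f\circ\pi)T$ is closed for all $f$. So $T$ is an average of closed positive currents on fibers. This contradicts (1) if $q<m$, and it forces $T=0$ if $q>m$.
\end{proof}

We always take a resolution $f:\widetilde Y\to Y$ of a subvariety to be the blowup of an ideal cosupported on $Y_{\rm sing}$. If $Y\subset X$ and $\kappa$ is a K\"ahler form on $\widetilde Y$, then
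\begin{equation}\label{eq:kappa}
\kappa\le A\chi+dd^c\psi\quad\text{on }Y_{\rm reg}
\end{equation}
for some $A>0$ and some $A\chi$-plurisubharmonic function $\psi$ on $X$ which is smooth off $Y_{\rm sing}$ (see \cite{DP}). Replace $\psi$ by a regularization of $\max(\psi,-j)$ and apply Fatou's lemma. This shows that
\begin{equation}\label{eq:mass}
\int_{Y_{\rm reg}}T\wedge\kappa^q\le A^q\,\chi^q\cdot T
\end{equation}
for every closed positive $q$-current $T$ on $X$ supported in $Y$.

\begin{lemma}\label{lem:leray}
The class $\Gamma_{m+1}+(m+1)\chi_BI_m$ is represented by a form in the ideal generated by the $3$-forms on $B$.
\end{lemma}

\begin{proof}
We have $R^q\pi_*\mathbb R=0$ for $q>2m$. As the fibers are irreducible, $R^{2m}\pi_*\mathbb R$ is the constant sheaf generated by $\chi^m$. Hence
\[
H^{2m+2}(X,\mathbb R)=\chi^m\,\pi^*H^2(B,\mathbb R)+L^3,
\]
where $L^\bullet$ is the Leray filtration. A class in $L^3$ is given by a \v Cech-de Rham cocycle $(c_{i_0\dots i_j})_{j\ge3}$ for the preimage of a fine cover of $B$. If $(\rho_i)$ is a partition of unity on $B$, the class is represented by $\sum\pm\rho_{i_0}d\rho_{i_1}\wedge\dots\wedge d\rho_{i_j}\wedge c_{i_0\dots i_j}$, which lies in the stated ideal. In particular $\pi_*L^3=0$, and therefore $\ker\pi_*=L^3$. The given class lies in $\ker\pi_*$.
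\end{proof}

\subsection{One-forms on singular fibers}\label{sec:forms}
Let $\Omega_b$ be the space of holomorphic one-forms on a resolution of $F_b$. Integrals over $X_b$ are computed on the resolution and include the multiplicity of $X_b$. For $u\in\Omega_b$, Lemma \ref{lem:vertical}(1) gives
\begin{equation}\label{eq:H}
H_b(u):=m\int_{X_b}iu\wedge\bar u\wedge\Gamma_{m-1}\ \ge\ 2m\delta\int_{X_b}iu\wedge\bar u\wedge\chi^{m-1}.
\end{equation}
For a complex $(2m-1)$-form $\sigma$ near $F_b$, define the seminorm
\[
\|\sigma\|_b=\sup\Bigl\{\Bigl|\int_{X_b}\sigma\wedge u\Bigr| : u\in\Omega_b,\ H_b(u)\le1\Bigr\}.
\]
By \eqref{eq:H}, $\|\sigma\|_b\le C\sup_{F_b}|\sigma|_\chi$, with $C$ independent of $b$.

\begin{lemma}\label{lem:fiber}
Let $T_{aa'}$, $S_a$ $(1\le a,a'\le r)$ and $R$ be closed currents of order zero supported in $F_b$, of bidimensions $(m,m)$, $(m-1,m)$ and $(m-1,m-1)$. Suppose that
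\[
\sum T_{aa'}(i^{m^2}\sigma_a\wedge\bar\sigma_{a'})+2\Rea\sum S_a(\sigma_0\wedge\bar\sigma_a)+R(i^{(m-1)^2}\sigma_0\wedge\bar\sigma_0)\ge0
\]
for all $(m,0)$-forms $\sigma_1,\dots,\sigma_r$ and all $(m-1,0)$-forms $\sigma_0$. Then there are vectors $e_\ell\in\mathbb C^r$ and forms $u_\ell\in\Omega_b$ such that
\[
T_{aa'}=\sum_\ell\bar e_{\ell a}e_{\ell a'}[X_b],\qquad
S_a=\sum_\ell e_{\ell a}\,u_\ell\wedge[X_b],\qquad
m\,\Gamma_{m-1}\cdot R\ge\sum_\ell H_b(u_\ell).
\]
\end{lemma}

\begin{proof}
Since $F_b$ is irreducible, the support theorem gives $T_{aa'}=t_{aa'}[X_b]$ with a constant semipositive matrix $t$. By a constant linear change we may assume that $t$ is diagonal with entries $1$ and $0$. The hypothesis forces $S_a=0$ when $t_{aa}=0$. For the other indices $\ell$, it gives
\begin{equation}\label{eq:schur}
\Bigl|\sum_\ell S_\ell(\sigma_0\wedge\bar\sigma_\ell)\Bigr|^2\le R(i^{(m-1)^2}\sigma_0\wedge\bar\sigma_0)\sum_\ell\int_{X_b}i^{m^2}\sigma_\ell\wedge\bar\sigma_\ell .
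\end{equation}
Hence $S_\ell$ has no mass on $(F_b)_{\rm sing}$. On $(F_b)_{\rm reg}$, the support theorem gives $S_\ell=u_\ell\wedge[X_b]$ for a closed current $u_\ell$ of bidegree $(1,0)$. So $u_\ell$ is a closed holomorphic one-form.

Take $\sigma_0$ supported away from the singular set, and let $\sigma_\ell$ extend $u_\ell\wedge\sigma_0$. Then \eqref{eq:schur} shows that $R\ge\sum R_\ell$ there, where $R_\ell=iu_\ell\wedge\bar u_\ell\wedge[X_b]$. Thus $R_\ell$ has finite mass, and its trivial extension is closed. By \eqref{eq:mass}, $u_\ell$ is square integrable on the resolution, so it extends holomorphically. Finally, apply Lemma \ref{lem:vertical}(1) to the closed positive current $R-\sum R_\ell$.
\end{proof}

\begin{lemma}\label{lem:usc}
If $b_j\to b$ and $\sigma_j\to\sigma$ uniformly near $F_b$, then $\limsup\|\sigma_j\|_{b_j}\le\|\sigma\|_b$.
\end{lemma}

\begin{proof}
Choose $u_j\in\Omega_{b_j}$ with $H_{b_j}(u_j)\le1$ realizing $\|\sigma_j\|_{b_j}$. The closed currents $[X_{b_j}]$, $u_j\wedge[X_{b_j}]$ and $iu_j\wedge\bar u_j\wedge[X_{b_j}]$ have bounded mass by \eqref{eq:H}. They satisfy the inequality in Lemma \ref{lem:fiber} with $r=1$, and so does any weak limit $([X_b],S,R)$. Therefore $S=u\wedge[X_b]$ with $H_b(u)\le m\Gamma_{m-1}\cdot R\le1$. It follows that $|S(\sigma)|\le\|\sigma\|_b$.
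\end{proof}

\subsection{Positivity on the base}\label{sec:key}
A \emph{primitive} over an open set $U\subset B$ is a smooth family $\gamma=(\gamma_b)_{b\in U}$ of real $(2m-1)$-forms on $X$, defined near the graph of $\pi$ in $X\times U$, with $d\gamma_b=\Gamma_m$. Primitives can be combined affinely, with coefficients depending on $b$. Since $\Gamma_m$ vanishes in $H^{2m}(F_b,\mathbb R)=\mathbb R$, it is exact near $F_b$. A partition of unity therefore gives a primitive over $B$.

We write $\partial_e\gamma$ for the derivative in $b$ along $e$. Restricting $\gamma$ to the graph shows that $\Gamma_m$ is cohomologous to
\begin{equation}\label{eq:g}
-\sum_a\bigl(dz_a\wedge\partial_a\gamma+d\bar z_a\wedge\overline{\partial_a\gamma}\bigr).
\end{equation}

\begin{proposition}\label{prop:key}
There are a K\"ahler form $\eta\in\chi_B$, a primitive $\gamma$ over $B$ and a constant $0<\lambda<1$ such that
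\[
\|\partial_e\gamma\|_b^2\le\lambda\,v\,\eta(e)\qquad\text{for all }b\in B,\ e\in T_b^{1,0}B .
\]
\end{proposition}

We first work on one stratum. Fix $\eps_0>0$ with $\chi\ge\eps_0\pi^*\beta$, and fix a smooth form $\eta_0\in\chi_B$. Let $W\subset B$ be a subvariety. Let $f:\widetilde Y\to Y=\pi^{-1}W$ be a resolution, with a K\"ahler form $\kappa$, and put $\varpi=\pi\circ f$. Choose a dense Zariski open set $W^\circ\subset W_{\rm reg}$ over which the following hold: $\varpi$ is a submersion; its fibers $\widetilde F_b$ resolve $F_b$ and are not contained in the exceptional locus; and $X_b$ has constant multiplicity. This multiplicity is included in all fiber integrals.

Let $\Lambda$ be a closed real $(m,m)$-form on $\varpi^{-1}W^\circ$ with zero fiber integrals. By Hodge theory on the fibers, there is a smooth real form $\phi$ such that $\Lambda-d\phi$ vanishes on the fibers and $\int_{\widetilde F_b}\phi\wedge u=0$ for all $u\in\Omega_b$. For $e\in T_b^{1,0}W^\circ$ with any lift $\tilde e$, put
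\[
\nabla_e\Lambda(u)=\int_{\widetilde F_b}\iota_{\tilde e}(\Lambda-d\phi)\wedge u .
\]
Two choices of $\phi$ differ by a fiberwise exact form. The contraction of its differential is again fiberwise exact, so $\nabla_e\Lambda$ is well defined. It is linear in $\Lambda$. It vanishes for $\Lambda=dd^c\Psi$, because by Stokes' theorem we may take $\phi=\frac i2(\bar\partial-\partial)\Psi$.

For small $t\ge0$, put
\[
\omega_t=f^*\omega+t\kappa,\qquad\chi_t=f^*\chi+t^2\kappa .
\]
Define $\Gamma^t_q$, $v_t$ and $H^t_b$ from these forms, adjusting the constant $c_0$ so that $\Gamma_m^t$ has zero fiber integrals. The adjusted constant is smooth in $t$. Set $\eta^t=-\varpi_*\Gamma^t_{m+1}/((m+1)v_t)$ on $W^\circ$.

\begin{lemma}\label{lem:smooth}
There is $t_0>0$ with the following property. For $0<t\le t_0$ there is a smooth function $h_t\le0$ on $W^\circ$ such that $\Xi_t:=\eta^t+dd^ch_t-\eps_0\beta$ is semipositive and
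\[
|\nabla_e\Gamma^t_m(u)|^2\le v_t\,\Xi_t(e)\,H^t_b(u).
\]
\end{lemma}

\begin{proof}
Let $S$ be an $(m-1)$-plane tangent to $\widetilde F_b$. Where $f$ is an immersion, $S$ maps into $\ker d\pi$, and the trace of $\chi_t$ with respect to $\omega_t$ on $S$ is at most $\Lambda_{\omega|_S}\chi|_S+(m-1)t$. This is uniformly less than $c_0$ for small $t$, and the bound extends to all of $\widetilde F_b$ by continuity. So there is $t_0$, independent of $b$, such that $\omega_t$ is a subsolution on each $\widetilde F_b$ for $0<t\le t_0$. By Theorem \ref{thm:song}, uniqueness and the implicit function theorem, there is a smooth $\varphi$ on $\varpi^{-1}W^\circ$ such that $\widehat\omega=\omega_t+dd^c\varphi$ solves the $J_{\chi_t}$-equation on every fiber. Put
\[
j_b(s)=-\int_{\widetilde F_b}\varphi\,\Gamma^t_m(\omega_t+s\,dd^c\varphi),\qquad h_t(b)=\frac1{v_t}\int_0^1j_b(s)\,ds .
\]
By (P1), $\eta^t+dd^ch_t=-\varpi_*\Gamma^t_{m+1}(\widehat\omega)/((m+1)v_t)$. The set of subsolutions is convex, so
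\[
j_b'(s)=m\int_{\widetilde F_b} i\partial\varphi\wedge\bar\partial\varphi\wedge\Gamma^t_{m-1}(\omega_t+s\,dd^c\varphi)\ge0 .
\]
Since $j_b(1)=0$, we get $h_t\le0$.

We may compute $\nabla_e\Gamma^t_m$ and $H^t_b$ with $\widehat\omega$ in place of $\omega_t$, and then take $\phi=0$. Restrict to a disc with coordinate $z$ and $\partial_z=e$, and use the $\widehat\omega$-orthogonal lift of $e$. At a point, choose a frame of the fiber in which $\widehat\omega$ is the identity and $\chi_t$ has eigenvalues $\chi_j$. Write the remaining part of $\chi_t$ as $i\,dz\wedge\bar w+i\,w\wedge d\bar z+\chi_H\,i\,dz\wedge d\bar z$. Since $\sum\chi_j$ is the constant of the equation, we find
\begin{gather*}
v_t(\eta^t+dd^ch_t)(e)=\int_{\widetilde F_b}\chi_H\,\widehat\omega^m,\qquad
H^t_b(u)=\int_{\widetilde F_b}\sum\chi_j|u_j|^2\,\widehat\omega^m,\\
|\nabla_e\Gamma^t_m(u)|=\Bigl|\int_{\widetilde F_b}\sum u_j\bar w_j\,\widehat\omega^m\Bigr| .
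\end{gather*}
The inequality $\chi_t\ge\eps_0\beta$ gives $\chi_H-\eps_0\beta(e)\ge\sum|w_j|^2/\chi_j$. The lemma follows from the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:stratum}
There is a primitive $\gamma^W$ over a neighborhood of $W^\circ$ such that $\|\gamma^W_b\|_b=0$ for $b\in W^\circ$. For every $\eps>0$ there is a smooth function $h$ on $W^\circ$, bounded above, such that
\[
\|\partial_e\gamma^W\|_b^2\le v\bigl(\eta_0-\eps_0\beta+\eps\beta+dd^ch\bigr)(e)\qquad\text{for }e\in T^{1,0}_bW^\circ .
\]
\end{lemma}

\begin{proof}
The map $H^{2m-1}(F_b,\mathbb R)\to H^{2m-1}(\widetilde F_b,\mathbb R)$ is surjective. Indeed, the exceptional set has real dimension at most $2m-2$, so every class comes from the compactly supported cohomology of its complement. Hence there are closed forms near $F_b$ which pull back to a basis of $H^{2m-1}(\widetilde F_{b'},\mathbb R)$ for all $b'\in W^\circ$ near $b$. Pairing with holomorphic one-forms identifies this space with $\Omega_{b'}^*$, as real vector spaces. Starting from any primitive, we can therefore subtract a combination of these forms, with coefficients smooth in $b'$, to make the seminorm vanish. A partition of unity gives $\gamma^W$. Taking for $\phi$ the pullback of $\gamma^W$, we obtain
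\[
\Bigl|\int_{X_b}\partial_e\gamma^W\wedge u\Bigr|=|\nabla_e\Gamma^0_m(u)| .
\]

The forms $\Gamma^t_m$ with $0<t\le t_0$ span a finite-dimensional space, which contains their limit $\Gamma^0_m$. Choose a basis $\Gamma^{t_1}_m,\dots,\Gamma^{t_r}_m$. Then $\Gamma^0_m=\Gamma^t_m+\sum\lambda_l\Gamma^{t_l}_m$ with $\lambda_l=O(t)$. By \eqref{eq:mass} and \eqref{eq:H}, we have $H^s_b\le(1+Cs)H_b$ for $0\le s\le t_0$, uniformly in $b\in W^\circ$. Lemma \ref{lem:smooth} and the inequality $(x+ty)^2\le(1+t)(x^2+ty^2)$ now give
\begin{equation}\label{eq:interp}
\|\partial_e\gamma^W\|_b^2\le v\Bigl((1+Ct)\,\Xi_t+Ct\sum_l\Xi_{t_l}\Bigr)(e).
\end{equation}

It remains to bound $\Xi_s$ from above. By polarization, $\Gamma_{m+1}$ is a real linear combination of $(m+1)$-th powers of K\"ahler forms on $X$. By Theorem \ref{thm:var}, $\Gamma_{m+1}=dd^c\Psi$ near each fiber. Hence $\pi_*\Gamma_{m+1}$ has the continuous local potentials $b\mapsto\int_{X_b}\Psi$. It follows that $\eta^0=\eta_0+dd^ch_0$ on $W^\circ$, where $h_0$ is the restriction of a continuous function on $B$.

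Next, $\eta^s-\eta^0\le CsP$ on $W^\circ$, where $P=\varpi_*\kappa^{m+1}$. The form $P$ extends to a closed positive $(1,1)$-current on a resolution of $W$, namely the direct image of $\kappa^{m+1}$ by a meromorphic map. Write this current as a smooth form plus $dd^c$ of a quasi-plurisubharmonic function, and use the analogue of \eqref{eq:kappa} for $W\subset B$. We get $P\le C\beta+dd^c\psi$ on $W^\circ$, with $\psi$ smooth and bounded above. Therefore
\[
\Xi_s\le\eta_0-\eps_0\beta+Cs\beta+dd^c(h_s+h_0+Cs\psi).
\]
Substitute this into \eqref{eq:interp} and take $t$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We prove the following claim by induction on $\dim Z$. For every analytic set $Z\subset B$ and every $\eps>0$, there are a function $h$ and a primitive $\gamma$, both smooth near $Z$, such that
\begin{equation}\label{eq:claim}
\|\partial_e\gamma\|_b^2<v\bigl(\eta_0-\eps_0\beta+\eps\beta+dd^ch\bigr)(e)\qquad\text{for all }e\ne0 .
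\end{equation}
It suffices to prove this with $\eps$ replaced by $C\eps$, where $C$ is independent of $\eps\le1$.

Choose a nowhere dense analytic set $Z'\subset Z$ such that $Z\setminus Z'$ is smooth and each of its components lies in one of the sets $W^\circ$ above. By induction, there is a pair $(h_1,\gamma_1)$ satisfying \eqref{eq:claim} on a neighborhood $U_1$ of $Z'$. After shrinking $U_1$, we may assume that $h_1$ and $\|\gamma_1\|_b$ are bounded.

Lemma \ref{lem:stratum} gives a pair $(h_2,\gamma_2)$ along $Z\setminus Z'$. Add to $h_2$ a small multiple of a quasi-plurisubharmonic function with poles along $Z'$, and extend $h_2$ smoothly off $Z$. We may then assume that $h_2\to-\infty$ at $Z'$ and that \eqref{eq:claim} holds for vectors tangent to $Z\setminus Z'$. Since $\|\gamma_2\|_b=0$, we have $\|\gamma_2-\gamma_1\|_b\le C_1$ on $U_1\cap Z\setminus Z'$.

Let $\varrho$ be a smooth convex function with $\varrho(x)=0$ for $x\le-L$, $\varrho(x)=x$ for $x\ge L$, and $\varrho''\le1/L$. Put
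\[
x=h_2-h_1+M,\qquad h=h_1-M+\varrho(x),\qquad\gamma=\gamma_1+\varrho'(x)(\gamma_2-\gamma_1).
\]
Choose $M$ so large that $x>L$ on $U_1\cap Z$ outside a compact subset of $U_1$. On $Z$, the pair $(h,\gamma)$ equals $(h_2,\gamma_2)$ outside this compact set and equals $(h_1-M,\gamma_1)$ near $Z'$. So it defines a smooth pair on a neighborhood of $Z$, equal to $(h_1-M,\gamma_1)$ on a neighborhood of $Z'$ in $B$. For $e$ tangent to $Z\setminus Z'$,
\begin{align*}
dd^ch(e)&=(1-\varrho')\,dd^ch_1(e)+\varrho'\,dd^ch_2(e)+\varrho''|\partial_ex|^2,\\
\|\partial_e\gamma\|_b^2&\le(1+\eps)\bigl((1-\varrho')\|\partial_e\gamma_1\|_b^2+\varrho'\|\partial_e\gamma_2\|_b^2\bigr)+(1+\eps^{-1})C_1^2(\varrho'')^2|\partial_ex|^2 .
\end{align*}
Take $L\ge C_1^2/(\eps v)$. Then \eqref{eq:claim} holds for these $e$, with its right-hand side multiplied by $1+\eps$. We absorb this factor by replacing $h$ by $(1+\eps)h$ and $\eps$ by $C\eps$.

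By Lemma \ref{lem:usc}, the unit vectors over $Z$ for which \eqref{eq:claim} still fails form a compact set. They lie over $Z\setminus Z'$ and are not tangent to $Z$. Let $\psi=\sum\rho_i|f_{ij}|^2$, where the $f_{ij}$ are local generators of the ideal of $Z$ and $(\rho_i)$ is a partition of unity. At points of $Z$, the form $dd^c\psi$ is semipositive, and it is positive on these vectors. Adding a large multiple of $\psi$ to $h$ gives \eqref{eq:claim} at all points of $Z$. By Lemma \ref{lem:usc}, it then holds near $Z$. This proves the claim.

Take $Z=B$, $\eps=\eps_0/2$ and $\eta=\eta_0+dd^ch$. Then $\|\partial_e\gamma\|_b^2<v(\eta-\frac{\eps_0}2\beta)(e)$ for all $e\neq0$. So $\eta$ is K\"ahler, and $\lambda$ exists because $B$ is compact.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
By Proposition \ref{prop:key}, $\chi_B$ is K\"ahler and $c_1>0$. The next proposition shows that destabilizing currents on $X$ come, in the limit, from the base.

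\begin{proposition}\label{prop:limit}
Assume that $(\beta,\chi_B)$ is $J$-nef. Let $0<p<m+n$, let $k_j\to\infty$, and let $V_j$ be nonzero closed positive $p$-currents with $D_{k_j}(V_j)\le0$. Then $d:=p-m\ge0$. After rescaling the $V_j$ and passing to a subsequence, there is a nonzero closed positive $d$-current $W$ on $B$ such that
\[
\pi_*(V_j\wedge\Lambda)\to(\Lambda\cdot X_b)\,W
\]
for every closed $(m,m)$-form $\Lambda$, and
\[
(c_1\beta^d-d\chi_B\beta^{d-1})\cdot W\le0 .
\]
\end{proposition}

\begin{proof}
Write $k=k_j$, $a_q=\chi^q\beta^{p-q}\cdot V_j$ and $g_q=\Gamma_q\beta^{p-q}\cdot V_j$, with $a_q=0$ for $q<0$.

\emph{Step 1: the currents are nearly vertical.}
Apply Lemma \ref{lem:vertical} to $V_j\wedge\beta^{p-q}$. It gives $g_q\ge\delta a_q-Ca_{q-1}$ for $q<m$, and $a_q\le Ca_{q-1}$ for $q>m$. Hence, for any $r<m$ and large $k$, the terms with $q\le r$ in \eqref{eq:D} sum to at least $\frac\delta2\sum_{q\le r}k^{p-q}a_q$. This excludes $p<m$. By \eqref{eq:g} and \eqref{eq:CS},
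\begin{equation}\label{eq:cross}
|g_m|\le C(a_ma_{m-1})^{1/2}.
\end{equation}
Therefore $D_k(V_j)\le0$ implies
\[
\sum_{q<m}k^{m-q}a_q\le C\bigl((a_ma_{m-1})^{1/2}+k^{-1}a_m\bigr).
\]
In particular $a_m>0$, and we rescale so that $a_m=1$. Then all $a_q$ are bounded, and
\begin{equation}\label{eq:tilt}
a_{m-1}=O(k^{-2}),\qquad a_q=O(k^{-3})\quad\text{for }q\le m-2 .
\end{equation}

After passing to a subsequence, the limits
\begin{gather*}
E_0=\lim\, I_m(c_1\beta^d-d\chi_B\beta^{d-1})\cdot V_j,\\
E_1=\lim kg_m,\qquad E_2=\frac m{d+1}\lim k^2g_{m-1}
\end{gather*}
exist. By Lemma \ref{lem:leray}, \eqref{eq:CS} and \eqref{eq:tilt}, if $d>0$ then $g_{m+1}=-(m+1)I_m\chi_B\beta^{d-1}\cdot V_j+o(1)$. Divide \eqref{eq:D} by $\binom pmk^{d-1}$. The terms with $q\ge m+2$ tend to zero, and those with $q\le m-2$ have a nonnegative sum. We obtain
\begin{equation}\label{eq:upper}
E_0+E_1+E_2\le0 .
\end{equation}

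\emph{Step 2: the rescaled limit.}
Let $\Psi_0$ and $\Psi_1$ be sections of $\pi^*\Lambda^{d,0}B\otimes\Lambda^{m,0}X$ and $\pi^*\Lambda^{d+1,0}B\otimes\Lambda^{m-1,0}X$, mapped to $(p,0)$-forms by the wedge product. Consider the semipositive Hermitian forms
\[
(\Psi_0,\Psi_1)\longmapsto V_j\bigl(i^{p^2}(\Psi_0+k\Psi_1)\wedge\overline{(\Psi_0+k\Psi_1)}\bigr).
\]
By \eqref{eq:tilt}, they converge along a subsequence to a semipositive matrix-valued measure on $X$. In local coordinates on $B$, its entries are, up to constant phases and conjugation, the limits of
\[
V_j\wedge dz_I\wedge d\bar z_{I'},\qquad kV_j\wedge dz_J\wedge d\bar z_I,\qquad k^2V_j\wedge dz_J\wedge d\bar z_{J'},
\]
where $|I|=|I'|=d$ and $|J|=|J'|=d+1$. Multiply these three currents by a function on $B$. By \eqref{eq:CS} and \eqref{eq:tilt}, their differentials have mass $O(k^{-1})$, $O(k^{-1/2})$ and $O(k^{-1/2})$ respectively. So the limit disintegrates over a measure $\nu$ on $B$. For almost every $b$ we obtain a semipositive matrix-valued measure whose entries are closed currents supported in $F_b$.

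The entries of the first kind are multiples of $[X_b]$. This gives the asserted convergence, with $W=\lim\pi_*(V_j\wedge\chi^m)/(\chi^m\cdot X_b)$. We have $W\neq0$ because $a_m=1$, and $E_0=v\,(c_1\beta^d-d\chi_B\beta^{d-1})\cdot W$.

\emph{Step 3: a lower bound.}
Take $\eta,\gamma,\lambda$ from Proposition \ref{prop:key}. We claim that
\begin{equation}\label{eq:lower}
E_0+E_1+\lambda E_2\ge0 .
\end{equation}
Let $\eps>0$. Replacing $\eta$ by $\eta+\frac\eps n\beta$ raises the slope of each subvariety $W'$ by $\frac\eps n\dim W'$. By Theorem \ref{thm:song}, there is therefore a K\"ahler form $\omega_B\in\beta$ with $\Lambda_{\omega_B}\eta\le c_1+\eps$. We compute $E_0,E_1,E_2$ using the forms $\omega_B$, $\eta$ and \eqref{eq:g}.

At a point $b$, choose linear coordinates in which $\omega_B=\sum\epsilon_a$ and $\eta=\sum\eta_a\epsilon_a$, where $\epsilon_a=i\,dz_a\wedge d\bar z_a$. With $J$ running over index sets of size $d+1$, we have at $b$
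\begin{align*}
(c_1+\eps)\omega_B^d-d\,\eta\wedge\omega_B^{d-1}&\ge d!\sum_J\sum_{a\in J}\eta_a\,\epsilon_{J\setminus a},\\
dz_a\wedge\omega_B^d&=d!\sum_{J\ni a}dz_a\wedge\epsilon_{J\setminus a},\\
\frac m{d+1}\,\omega_B^{d+1}&=d!\,m\sum_J\epsilon_J .
\end{align*}
Fix $J$. For $a\in J$, define $\zeta_a=\pm dz_{J\setminus a}$ by $dz_J=dz_a\wedge\zeta_a$. Let $T^J_{aa'}$, $S^J_a$ and $R^J$ be the components over $b$ of the limits of
\[
V_j\wedge i^{d^2}\zeta_a\wedge\bar\zeta_{a'},\qquad kV_j\wedge dz_a\wedge\epsilon_{J\setminus a},\qquad k^2V_j\wedge\epsilon_J .
\]
The three formulas show that $E_0+\eps v\,\beta^d\cdot W+E_1+\lambda E_2$ is at least
\[
d!\int_B\sum_J\Bigl[\sum_{a\in J}\eta_aT^J_{aa}(I_m)-2\Rea\sum_{a\in J}S^J_a(\partial_a\gamma)+\lambda m\,R^J(\Gamma_{m-1})\Bigr]d\nu .
\]
Take $\Psi_0=\sum\zeta_a\otimes\sigma_a$ and $\Psi_1=dz_J\otimes\sigma_0$ in Step 2. This shows that $(T^J,S^J,R^J)$ satisfies the hypothesis of Lemma \ref{lem:fiber}, since a constant phase can be absorbed into $\sigma_0$. Regard the resulting $e_\ell$ as tangent vectors at $b$. As $\eta$ is diagonal, the bracket is at least
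\[
\sum_\ell\Bigl(v\,\eta(e_\ell)-2\,\|\partial_{e_\ell}\gamma\|_b\,H_b(u_\ell)^{1/2}+\lambda H_b(u_\ell)\Bigr).
\]
Each summand is nonnegative by Proposition \ref{prop:key}. Letting $\eps\to0$ proves \eqref{eq:lower}.

\emph{Step 4: conclusion.}
By \eqref{eq:upper} and \eqref{eq:lower}, $(1-\lambda)E_2\le0$. Since $k^2g_{m-1}\ge\delta k^2a_{m-1}-O(k^{-1})$, we get $k^2a_{m-1}\to0$ and $E_2=0$. Then $E_1=0$ by \eqref{eq:cross}, and \eqref{eq:upper} gives $E_0\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega_B\in\beta$ solve $\Lambda_{\omega_B}\eta=c_1$. The forms $c_1\omega_B^d-d\,\eta\wedge\omega_B^{d-1}$ are strictly positive for $0\le d<n$. So the current $W$ in Proposition \ref{prop:limit} cannot exist. Hence there is $k_0$ such that
\begin{equation}\label{eq:all}
D_k(V)>0
\end{equation}
for all $k\ge k_0$ and all nonzero closed positive $p$-currents $V$ with $0<p<m+n$. The theorem follows from Theorem \ref{thm:song}.
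\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}\label{sec:converse}
Clearly (1) implies (2). For fixed $W$, $D_k(\pi^{-1}W)$ is a rational function of $k$, so its sign is eventually constant. Thus (2) implies (3). By \eqref{eq:base} and Theorem \ref{thm:liu}, (3) implies (4).

Assume (4), and let $W_1,\dots,W_r$ be the proper subvarieties of $B$ of slope $c_1$. We show that, for large $k$, every proper subvariety $V$ other than the $\pi^{-1}W_i$ satisfies $D_k(V)>0$. Together with (4) and Theorem \ref{thm:song}, this gives (1).

Suppose not, and apply Proposition \ref{prop:limit} to a sequence of counterexamples $V_j$ of the same dimension $p=m+d$. Since $c_1>0$, we have $d\ge1$. Let $L$ be very ample on $X$. Cut $V_j$ by $m$ general members of $|L|$, and push the result forward to an effective $d$-cycle $Z_j$ on $B$.

No $W_i$ is a component of $Z_j$. Indeed, if $\dim W_i=d$, then $\pi^{-1}W_i$ is irreducible of dimension $p$ and differs from $V_j$. So $V_j\cap\pi^{-1}W_i$ has dimension less than $p$, and its general section has dimension less than $d$. Theorem \ref{thm:liu} therefore gives
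\[
(c_1\beta^d-d\chi_B\beta^{d-1})\cdot Z_j\ge\delta\,\beta^d\cdot Z_j .
\]
After rescaling, the classes of the $Z_j$ converge to $(L^m\cdot X_b)[W]$. Hence $(c_1\beta^d-d\chi_B\beta^{d-1})\cdot W>0$, which contradicts Proposition \ref{prop:limit}. \qed

\section{Deformed Hermitian-Yang-Mills equations}\label{sec:dhym}

On the total space and the fibers, Section \ref{sec:J} used the form of the equation only through (P1), (P2), Lemma \ref{lem:smooth}, and the criterion for solvability on $X$. We verify these for the dHYM equation, with $\Gamma_q$ and $I_q$ as in \eqref{eq:dhym}.

\subsection{Preliminaries}
For $0<\theta'\le\pi$, the Hermitian forms on a space $S$ with $\Theta<\theta'$ form a convex set (see \cite[Section 2]{CLT}). A partition of unity on $B$ thus gives one form $\omega\in\alpha$ on $X$ which satisfies the subsolution inequalities on $\ker d\pi$ everywhere.

Let $S$ be a $q$-plane with eigenvalues $\lambda_j$, and put $r_j=|\lambda_j+i|$. On $S$ we have
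\[
I_q=\sin\Theta\,\Bigl(\prod r_j\Bigr)\chi^q,\qquad
\Gamma_q=\frac{\sin(\theta-\Theta)}{\sin\theta}\Bigl(\prod r_j\Bigr)\chi^q .
\]
This gives (P2) and $v>0$, and the rest of (P1) is immediate. With $\cot\theta_k=\cot\theta-\tau_k$, formula \eqref{eq:D} agrees with the definition of $D_k$ in Theorem \ref{thm:dhym}.

We use two existence theorems. First, on a compact K\"ahler manifold, a subsolution of phase $\theta\in(0,\pi)$ yields a solution \cite[Theorem 1.2]{CJY}. Second, we use the following criterion.

\begin{theorem}[{\cite[Theorem 1.3, Corollary 1.5]{CLT}, \cite{Chen}}]\label{thm:clt}
Let $X$ have dimension $N$, and let $\theta\in(0,\pi)$ satisfy $\Gamma_N(\alpha)\cdot X=0$. The equation $\Theta(\omega)=\theta$ is solvable in $\alpha$ if and only if $\Gamma_p(\alpha+s\chi)\cdot V\ge0$ for all $s\ge0$ and all $p$-dimensional subvarieties $V$, with strict inequality when $p<N$. If $X$ is projective, it suffices to check $s=0$.
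\end{theorem}

\subsection{Proof of Lemma \ref{lem:smooth} for the dHYM equation}
Define $\omega_t$ and $\chi_t$ as before. Let $\theta_t$ be the phase for which $\Gamma^t_m$ has zero fiber integrals. It is smooth in $t$, and $\theta_0=\theta$.

Let $S$ be a subspace tangent to $\widetilde F_b$ at a point where $f$ is an immersion. On $S$ we have $\omega_t+i\chi_t=(\omega+i\chi)+(t+it^2)\kappa$. Multiply this by $e^{-i\arctan t}$. For small $t$, uniformly in $S$, the first summand still has positive definite imaginary part, and the second becomes real and positive. Adding a positive form to the real part decreases each angle $\operatorname{arccot}\lambda_j$. Rotating back, we see that the phase of $(\omega_t,\chi_t)$ on $S$ is at most that of $(\omega,\chi)$.

By compactness, the subsolution inequalities for $\omega$ hold with a uniform margin. By continuity, $\omega_t$ is therefore a subsolution of phase $\theta_t$ on every $\widetilde F_b$ for $0<t\le t_0$. We obtain a smooth family of solutions $\widehat\omega=\omega_t+dd^c\varphi$ from \cite{CJY} and the implicit function theorem. Define $h_t$ by the same formula as before. Convexity again gives $h_t\le0$.

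For the pointwise computation, use the $\chi_t$-orthogonal lift of $e$. Choose a frame of the fiber in which $\chi_t$ is the identity and $\widehat\omega$ has eigenvalues $\lambda_j$. Let $w$ be the mixed part of $\widehat\omega$, and let $\omega_H,\chi_H$ be the horizontal parts of $\widehat\omega,\chi_t$. Over the disc,
\[
\det(\widehat\omega+i\chi_t)=e^{i\theta_t}\Bigl(\prod r_j\Bigr)\Bigl(\omega_H+i\chi_H-\sum\frac{|w_j|^2}{\lambda_j+i}\Bigr).
\]
Put $dV=(\prod r_j)\chi_t^m/\sin\theta_t$ on the fiber. Its total mass is $v_t/\sin^2\theta_t\ge v_t$. We find
\begin{gather*}
v_t(\eta^t+dd^ch_t)(e)=\int\Bigl(\chi_H+\sum\frac{|w_j|^2}{r_j^2}\Bigr)dV,\qquad
H^t_b(u)=\int\sum\frac{|u_j|^2}{r_j^2}\,dV,\\
|\nabla_e\Gamma^t_m(u)|=\Bigl|\int\sum\frac{u_j\bar w_j}{r_j^2}\,dV\Bigr| .
\end{gather*}
Since $\chi_H\ge\eps_0\beta(e)$, the lemma follows from the Cauchy-Schwarz inequality. \qed

\subsection{Proof of Theorem \ref{thm:dhym}}
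Propositions \ref{prop:key} and \ref{prop:limit} now hold with the same proofs. In particular, $\chi_B$ is K\"ahler. If the $J_{\chi_B}$-equation is solvable, we obtain \eqref{eq:all} for all closed positive currents. For a subvariety $V$ of dimension $p$, (P1) gives
\[
(\Gamma_p+\tau_kI_p)(\alpha_k+s\chi)\cdot V=\sum_{l=0}^p\binom pl s^l\,D_k(V\wedge\chi^l),
\]
where $D_k$ of a $0$-current is its mass. For large $k$ and all $s\ge0$, this is positive if $V\ne X$ and nonnegative if $V=X$. Theorem \ref{thm:clt} gives a solution of phase $\theta_k$. If $X$ is projective, the argument of Subsection \ref{sec:converse} applies, with the last sentence of Theorem \ref{thm:clt} in place of Theorem \ref{thm:song}. \qed

\section{Examples}\label{sec:ex}

If $m=1$, every irreducible fiber is $J$-stable and admits a dHYM subsolution. If $h^{1,1}(B)=1$, the equation on the base is always solvable. Also, when $K_X$ is ample and $\chi\in c_1(K_X)$, a solution of the $J_\chi$-equation in a class yields a cscK metric in that class \cite{CS,CC}. We obtain the following.

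\begin{corollary}
In Setup \ref{setup}, assume that all fibers are irreducible curves and that $h^{1,1}(B)=1$. Then the following hold for $k\gg0$.
\begin{enumerate}
\item For any class $\alpha$, the supercritical dHYM equation is solvable in $\alpha_k$.
\item For any K\"ahler class $\alpha$, the $J_\chi$-equation is solvable in $\alpha_k$.
\item If $\alpha$ is K\"ahler and $K_X$ is ample, then $\alpha_k$ contains a cscK metric.
\end{enumerate}
\end{corollary}

For instance, take a general $n$-dimensional linear system of curves of bidegree $(a,a)$ on $\mathbb P^1\times\mathbb P^1$, with $2\le n<a$, and let $X\to\mathbb P^n$ be its universal curve. Reducible curves occur in codimension $a$, so all fibers are irreducible. The fibers over a hypersurface are singular.

In higher fiber dimension, suppose that all fibers are irreducible of dimension $m$. They are all $J$-stable if some $\omega\in\alpha$ satisfies $\lambda_1\omega\le\chi\le\lambda_2\omega$ on $\ker d\pi$, with $0\le(m-1)\lambda_2<m\lambda_1$. No assumption on the singularities is needed.

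\begin{remark}\label{rem:wall}
Both outcomes occur in Theorem \ref{thm:converse}(4). Let $B$ be a projective surface, and let $(\beta,\chi_B)$ be a $J$-nef pair with a curve $C$ of slope $c_1$. For any such curve, the derivative of $\mu(B;\beta+s\chi_B,\chi_B)/\mu(C;\beta+s\chi_B,\chi_B)$ at $s=0$ equals $\chi_B^2/(\beta\chi_B)>0$. Let $X$ be the product of $B$ with a curve, and give $\chi$ the component $\chi_B$ on $B$. If the component of $\alpha$ on $B$ is $\chi_B$, the $J$-equation is solvable for all $k\gg0$. If it is $K\beta-\chi_B$ with $K$ large, the equation is solvable for no large $k$.
\end{remark}

\begin{remark}\label{rem:vojta}
Let $X$ be a surface fibered in irreducible curves, with fiber class $F$. Let $\chi_0$ be a K\"ahler class with $\chi_0\cdot F=1$, and let $\xi$ be a real $(1,1)$-class with $\xi\cdot F=0$. Apply Theorem \ref{thm:main} to $\chi=\eps\chi_0$ and $\alpha=\xi+\eps\chi_0+KF$, with $K$ large. For a curve $V$, put $x=\chi_0\cdot V$ and $y=F\cdot V$. The inequality $D_k(V)>0$ reads
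\[
-\xi\cdot V<(1+o(1))\Bigl(ky+\frac{\eps^2\chi_0^2-\xi^2}{2k}\,x\Bigr),
\]
uniformly in $V$ as $k\to\infty$. Consider horizontal curves with $x/y\to\infty$. Optimize in $k$, do the same for $-\xi$, and let $\eps\to0$. This gives
\[
(\xi\cdot V)^2\le(-2\xi^2+o(1))\,xy ,
\]
an inequality of the type used by Vojta \cite{Voj}. Letting $\xi$ range over the orthogonal complement of $F$ and $\chi_0$, we get $V^2\ge-o(xy)$. If the fibers have genus at least two, a section satisfies $-V^2=K_{X/B}\cdot V\ge cx-C$ for some $c>0$. Hence sections have bounded degree. In positive characteristic this fails for graphs of powers of Frobenius, so the uniformity in $k$ cannot follow from intersection theory alone.
\end{remark}

\end{document}
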